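\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\againname}{}
\newtheorem*{againthm}{\againname}
\newenvironment{again}[1]{\renewcommand{\againname}{Theorem \ref{#1}}\begin{againthm}}{\end{againthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\vol}{vol}

\title{\textsf{The complexity of approximately counting\\ lattice points in zonotopes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
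The volume of a lattice zonotope can be estimated in randomized polynomial time. So can its number of lattice points, when the generators are unimodular.

We prove that without unimodularity, approximating the number of lattice points is NP-hard. For the $t$-th dilate of a $d$-dimensional zonotope, with $t\le d^{1-\epsilon}$, the best factor attainable in randomized polynomial time is $2^{\Theta(d/t)}$ unless $\mathrm{NP}=\mathrm{RP}$. More generally, $(1,1)$ is then the only rational point at which the arithmetic Tutte polynomial of a list in an abelian group can be approximated efficiently. We also give an approximation scheme for zonotopes generated by roots of classical type, and we prove hardness for the zonotopes of $3$-uniform hypergraphs.
\end{abstract}

\section{\textsf{Introduction}}

A list of integer vectors generates a zonotope, and the lattice points of that zonotope count objects of interest in combinatorics, algebra, and geometry. For the zonotope of a graph, they are as numerous as the forests. Computing their number exactly is \#P-hard already in this case \cite{JVW}, so one asks for an estimate.

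There are good reasons to hope for one. The volume of any zonotope can be estimated efficiently \cite{DFK,DGH}. When the generators are unimodular, the lattice points are as numerous as the independent sets of a matroid, and Anari, Liu, Oveis Gharan, and Vinzant \cite{ALOV} showed how to estimate that number. Moreover, the usual source of hardness is missing: one optimizes a linear function over the lattice points of a zonotope just by checking its sign on each generator.

Our main purpose is to decide whether an efficient approximation scheme exists for all lattice zonotopes. We show that it does not, unless $\mathrm{NP}=\mathrm{RP}$. We also obtain:

\noindent $\bullet$ The optimal approximation factor for the dilates of a zonotope, up to a constant in the exponent.

\noindent $\bullet$ The complexity of approximating the arithmetic Tutte polynomial at each rational point, for lists in finitely generated abelian groups.

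\noindent $\bullet$ A boundary between easy and hard generators with entries $0,\pm1$: two nonzero entries are easy, and three are hard.

In Section \ref{sec:formula} we write certain arithmetic Tutte polynomials as sums over a vector space over a finite field. In Section \ref{sec:points} we use this formula to prove the main theorem, and we give a matching algorithm. Section \ref{sec:plane} treats the other evaluations of the arithmetic Tutte polynomial, and Section \ref{sec:sparse} treats root systems and hypergraphs.

\subsection{\textsf{Preliminaries}}

\subsubsection{\textsf{Zonotopes and arithmetic Tutte polynomials}}

Let $A$ be a list of $N$ vectors in a lattice $\Lambda\cong\ZZ^d$. Its \emph{zonotope} and its \emph{Ehrhart polynomial} are
\[
Z(A)=\Big\{\sum_{a\in A}\lambda_a a \,:\, 0\le\lambda_a\le1\Big\},\qquad L_A(t)=|tZ(A)\cap\Lambda|.
\]
A sublist $B$ has \emph{rank} $r(B)=\dim\spn B$ and \emph{multiplicity} $m(B)=[\Lambda\cap\spn B:\ZZ B]$. If $B$ is independent and $\Lambda=\ZZ^d$, then $m(B)$ is the greatest common divisor of the maximal minors of $B$. It can be computed in polynomial time. If $J\sqcup S$ is independent and $\overline S$ is the image of $S$ in the lattice $\Lambda/(\Lambda\cap\spn J)$, a block triangular determinant shows that
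\begin{equation}\label{eq:quotient}
m(J\sqcup S)=m(J)\,m(\overline S).
\end{equation}

Moci's \emph{arithmetic Tutte polynomial} \cite{Moci} is
\[
M_A(x,y)=\sum_{B\subseteq A}m(B)(x-1)^{r(A)-r(B)}(y-1)^{|B|-r(B)}.
\]
The same formula is used for a list in any finitely generated abelian group $\Gamma$. In that setting $r(B)$ is the rank of $\ZZ B$, and $m(B)$ is the order of the torsion subgroup of $\Gamma/\ZZ B$.

\begin{theorem}[Stanley, D'Adderio--Moci \cite{Stanley,DMEhrhart}]\label{thm:Stanley}
The zonotope $Z(A)$ is a disjoint union of half-open parallelepipeds, one spanned by each independent sublist of $A$, translated by vectors of $\ZZ A$. Consequently
\[
L_A(t)=\sum_{I\text{ independent}}m(I)\,t^{|I|}=t^{r(A)}M_A(1+1/t,\,1).
\]
\end{theorem}

Thus $Z(A)$ has $M_A(2,1)$ lattice points and relative volume $M_A(1,1)$. If $A$ spans, then $M_A(3,0)$ is the sum of the Betti numbers of the complement of its complex toric arrangement, and $M_A(1,0)$ is the number of regions of its real toric arrangement \cite{Moci}.

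\subsubsection{\textsf{Approximation algorithms}}

To \emph{approximate $f$ within a factor $\rho$} is to return a number between $|f|/\rho$ and $\rho|f|$. An \emph{FPRAS} is a randomized algorithm that does this for $\rho=1+\epsilon$, with probability at least $3/4$, in time polynomial in $1/\epsilon$ and the input size. If an NP-hard approximation problem has a randomized polynomial time algorithm, then $\mathrm{NP}=\mathrm{RP}$.

\begin{theorem}[Dyer--Frieze--Kannan \cite{DFK}; see also \cite{KLS}]\label{thm:DFK}
Let a convex body be given by a membership oracle, a ball inside it, and a ball containing it. There is an FPRAS for its volume. One can also sample a point within total variation distance $\epsilon$ of uniform, in time polynomial in $1/\epsilon$ and the input size.
\end{theorem}

Now let $g=\sum_I\omega(I)\prod_{i\in I}z_i$ be homogeneous of degree $k$, with nonnegative coefficients. It is \emph{Lorentzian} if its support is the set of bases of a matroid, and the Hessian of each partial derivative of order $k-2$ has at most one positive eigenvalue. Nonzero partial derivatives of Lorentzian polynomials are Lorentzian. Combining \cite[Theorems 2.25 and 2.30]{BH} with \cite[Theorem 1.1]{ALOV} gives the following.

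\begin{theorem}[Anari--Liu--Oveis Gharan--Vinzant, Br\"and\'en--Huh]\label{thm:ALOV}
Let $g$ be Lorentzian, and let $\mu$ be the probability distribution proportional to $\omega$. Consider the walk that deletes a uniformly random element of $I$, and then adds an element with probability proportional to the resulting weight. Started at $I$, it is within total variation distance $\epsilon$ of $\mu$ after $k\log(1/(\epsilon\mu(I)))$ steps.
\end{theorem}

\subsubsection{\textsf{Two gap problems}}

Write $\alpha(G)$ for the largest size of a set of pairwise nonadjacent vertices of a graph $G$. We fix a rational $0<\delta\le1$ for which both of the following theorems hold.

\begin{theorem}[Berman--Karpinski, Chleb\'ik--Chleb\'ikov\'a \cite{BK,CC}]\label{thm:IS}
Given an integer $a$ and a graph $G$ with $n$ vertices and maximum degree at most $3$, it is NP-hard to distinguish $\alpha(G)\ge a$ from $\alpha(G)\le a-\delta n$.
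\end{theorem}

\begin{theorem}[Petrank, Guruswami--Sinop \cite{Petrank,GS}]\label{thm:col}
It is NP-hard to distinguish $5$-colorable graphs from graphs in which every assignment of $5$ colors leaves at least a fraction $\delta$ of the edges monochromatic. Parallel edges are allowed.
\end{theorem}

\subsection{\textsf{Our results}}

Our main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ with the following property. Let $t=t(d)$ be a positive integer, computable in time polynomial in $d$, with $t\le d^{1-\epsilon}$ for some fixed $\epsilon>0$ and all large $d$. For lists $A$ of rank $d$ in $\ZZ^d$, it is NP-hard to approximate $L_A(t)$ within a factor $2^{cd/t}$. This holds even when the entries of $A$ are bounded by an absolute constant.
\end{theorem}

The case $t=1$ concerns the lattice points of $Z(A)$ itself. Sampling those points is hard as well (Corollary \ref{cor:sample}). The exponent $d/t$ cannot be improved:

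\begin{theorem}\label{thm:alg}
Let $A$ have rank $d$ in $\ZZ^d$, and let $t$ be a positive integer. Then $L_A(t)$ can be approximated within a factor $2(1+1/t)^d$ in randomized polynomial time. It can be approximated within a factor $1+\epsilon$ in randomized time polynomial in $(1+1/t)^d$, $1/\epsilon$, and the input size.
\end{theorem}

In particular, there is an FPRAS for $t\ge d/\log d$. Next we classify the evaluations of the arithmetic Tutte polynomial. Abelian groups are given by generators and relations.

\begin{theorem}\label{thm:plane}
For each rational point $(x,y)\ne(1,1)$ there is $c>0$ such that:
\begin{enumerate}
\item[(a)] For lists of $N$ elements \textbf{in finitely generated abelian groups}, it is NP-hard to approximate $M_A(x,y)$ within a factor $2^{cN}$.
\item[(b)] For lists of rank $d$ \textbf{in the lattice $\ZZ^d$}, it is NP-hard to approximate $M_A(x,y)$ within a factor $2^{cd}$, provided that $x\ne1$ or $|y|>1$.
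\end{enumerate}
At $(1,1)$ there is an FPRAS in both settings.
\end{theorem}

For instance, the total Betti number of the complement of a toric arrangement is hard to approximate. For lists in lattices we do not settle the segment $x=1$, $-1\le y<1$. It includes the number of regions of a toric arrangement.

Finally, we consider sparse generators. The zonotope of a hypergraph is generated by the incidence vectors of its edges. It is the convex hull of the degree sequences of the spanning subhypergraphs.

\begin{theorem}\label{thm:roots}
Suppose that each vector of $A\subseteq\ZZ^d$ is an integer multiple of some $e_i$ or $e_i\pm e_j$. Then there is an FPRAS for each coefficient of $L_A$, and hence for $L_A(t)$ at every positive integer $t$.
\end{theorem}

\begin{theorem}\label{thm:hyper}
For each $\epsilon>0$, it is NP-hard to approximate the number of lattice points in the zonotope of a simple $3$-partite $3$-uniform hypergraph on $\nu$ vertices within a factor $2^{\nu^{1-\epsilon}}$.
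\end{theorem}

\subsection{\textsf{Comparison with earlier work}}

The strongest earlier lower bound that we know is implicit in work of Goldberg and Jerrum \cite{GJbinary}. They showed that approximating the weight enumerator of a binary code at $1/2$ is as hard as \#BIS, the problem of approximately counting independent sets in bipartite graphs. Up to a power of $2$, this evaluation counts the lattice points of a parallelepiped (Remark \ref{rem:box}). However, \#BIS is not known to be NP-hard. Liu and Yin \cite{LY} recently gave a subexponential algorithm for it, and their algorithm also applies to parallelepipeds.

Guo and Jerrum \cite{GuoJ1,GuoJ2} proved hardness results for counting the vertices of integral polytopes, including $0/1$ polytopes. Those results do not address our problem, as a zonotope with $0/1$ vertices is a unimodular cube.

Theorem \ref{thm:plane} is the arithmetic counterpart of the study of the ordinary Tutte plane in \cite{GJTutte,GJPotts}. For $-1\le x<1$ our proof is a standard reduction from graph coloring. The new case is $x>1$. It includes the quadrant $x,y>1$, where all terms are positive and the known lower bounds for ordinary Tutte polynomials rest on \#BIS.

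Theorem \ref{thm:alg} adapts the method of sampling and rounding; see Kannan and Vempala \cite{KV}. Theorem \ref{thm:roots} extends the FPRAS for forests \cite{ALOV} from type $A$ to all classical types. Eur, Fink, Larson, and Spink \cite{EFLS} found other Lorentzian polynomials in type $B$.

\subsection{\textsf{An example: the rhombic dodecahedron}}\label{sec:example}

The source of hardness is visible in dimension three. Let $Z$ be the rhombic dodecahedron generated by $e_1,e_2,e_3$, and $-e_1-e_2-e_3$. We will see in Section \ref{sec:formula} how to count the points of $Z$ in a coset $(\xi_1,\xi_2,\xi_3)+\ZZ^3$. Sort the four numbers $0,\xi_1,\xi_2,\xi_3$ into classes modulo $1$; then a class of size $h$ contributes $2^h-1$ points.

Take the coset $(\sigma,\tau,\tau+\sigma')+\ZZ^3$, with $\tau$ generic. The counts are:
\[
\begin{array}{c|cc}
 & \sigma'\notin\ZZ & \sigma'\in\ZZ\\ \hline
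\sigma\notin\ZZ & 4 & 5\\
\sigma\in\ZZ & 5 & 6
\end{array}
\]
Making $\sigma$ or $\sigma'$ integral increases the count. But the two gains add instead of multiplying, and $4\cdot6<5\cdot5$. If we repeat each of the four numbers $k$ times, in dimension $4k-1$, the first gain becomes a factor of order $2^k$, while the second remains a factor of at most $2$. The count then behaves like the constraint ``$\sigma$ or $\sigma'$ is integral.'' We will impose one such constraint for each edge of a graph.

\section{\textsf{A finite field formula for lattices built from codes}}\label{sec:formula}

We take a direct sum of circuits and coloops, and refine its lattice by a linear code, as in Construction A of \cite{CS}.

\begin{definition}\label{def:code}
Let $E=E_0\sqcup E_1\sqcup\cdots\sqcup E_s$ be a finite set. Call $E_1,\dots,E_s$ the \emph{blocks}, and mark one element $o_j$ in each block. Let $E'$ be the set of unmarked elements of $E$. We identify $\RR^{E'}$ with the vectors of $\RR^E$ that vanish at the marked elements. Let $p$ be a prime, and let $C\subseteq\FF_p^E$ be a linear code whose words vanish at the marked elements. Define the lattice
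\[
\Lambda_C=\{\xi\in\tfrac1p\ZZ^{E'} \,:\, p\xi\bmod p\in C\},
\]
and the list $A_C=(a_i)_{i\in E}$ in it by
\[
a_i=e_i\quad(i\in E'),\qquad a_{o_j}=-\sum_{i\in E_j\setminus\{o_j\}}e_i\quad(1\le j\le s).
\]
\end{definition}

Given a basis of $C$, Hermite normal form produces a basis of $\Lambda_C$ in polynomial time. So we may regard $A_C$ as a list of full rank in $\ZZ^{|E'|}$.

For $w\in C$, let $z(w)$ be the number of $i\in E_0$ with $w_i=0$, and let $n_{j,\lambda}(w)$ be the number of $i\in E_j$ with $w_i=\lambda$. Write $[h]_x=1+x+\cdots+x^{h-1}$, with $[0]_x=0$.

\begin{proposition}\label{prop:formula}
We have
\[
M_{A_C}(x,y)=\sum_{w\in C}x^{z(w)}\prod_{j=1}^s\Big(y-1+\sum_{\lambda\in\FF_p}[n_{j,\lambda}(w)]_x\Big).
\]
At $(x,y)=(2,1)$, the term of $w$ counts the points $\xi\in Z(A_C)\cap\Lambda_C$ with $p\xi\equiv w \pmod p$.
\end{proposition}

This is a dual form of the finite field method of Ardila, Castillo, and Henley \cite{ACH} and Br\"and\'en and Moci \cite{BM}. As in those papers, we express each multiplicity as a number of points of a finite group, and then exchange two sums. See \cite{ABM} for lattice points in translates of general zonotopes.

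\begin{proof}
Fix $B\subseteq E$, which we identify with a sublist. Call a function on $E$ \emph{compatible} with $B$ if it is zero on $E_0\setminus B$ and constant on each $E_j\setminus B$.

The vector $\xi=\sum_i\gamma_ia_i$ has coordinates $\xi_i=\gamma_i$ on $E_0$, and $\xi_i=\gamma_i-\gamma_{o_j}$ on $E_j$. So every $\xi\in\spn B$ is compatible with $B$. Conversely, let $\xi\in\RR^{E'}$ be compatible with $B$. On each block $E_j\not\subseteq B$, subtract the value that $\xi$ takes on $E_j\setminus B$. This gives coefficients $\gamma$ for $\xi$ that are supported on $B$, and that are integers if $\xi$ is integral. Hence $\spn B$ consists of the compatible vectors, and
\begin{equation}\label{eq:unimodular}
\ZZ^{E'}\cap\spn B=\ZZ B.
\end{equation}

By (\ref{eq:unimodular}), $m(B)$ is the number of cosets in $\Lambda_C/\ZZ^{E'}\cong C$ that meet $\spn B$. If the coset of $w$ contains a compatible vector, then $w$ is compatible. If $w$ is compatible, then so is the representative of its coset in $[0,1)^{E'}$. Therefore
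\[
m(B)=|\{w\in C \,:\, w\text{ is compatible with }B\}|.
\]

Substitute this into the definition of $M_{A_C}$, and sum over $B$ for fixed $w$. The sum factors over the elements of $E_0$ and the blocks. An element $i\in E_0$ contributes $1+(x-1)=x$ if $w_i=0$, and $1$ otherwise. A block $E_j$ is a circuit; put $S=E_j\setminus B$. The choice $S=\emptyset$ contributes $y-1$. Any other $S$ must lie in a level set of $w$, and contributes $(x-1)^{|S|-1}$. The nonempty subsets of a level set of size $h$ contribute $[h]_x$ in total. This proves the formula.

For the last statement, use the decomposition in Theorem \ref{thm:Stanley}. By (\ref{eq:unimodular}), the piece belonging to an independent sublist $I$ contains exactly one point of each coset that meets $\spn I$, and no point of any other coset. So the coset of $w$ contains one point of $Z(A_C)$ for each independent $I$ with which $w$ is compatible. This number is the term of $w$ at $(2,1)$.
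\end{proof}

For example, take one block of size $3$, with $p=3$ and $C$ spanned by $(0,1,2)$. We get $(x^2+x+y)+2(y+2)$. This agrees with the polynomial computed in \cite{ACH} for the three positive roots of the hexagonal root system in its weight lattice.

\begin{remark}\label{rem:box}
With no blocks, $Z(A_C)$ is a parallelepiped with $\sum_{w\in C}2^{z(w)}$ lattice points. For any independent list $A$, the subgroups $G_I=(\Lambda\cap\spn I)/\ZZ I$ of $\Lambda/\ZZ A$ satisfy $G_I\cap G_J=G_{I\cap J}$ and $G_I+G_J\subseteq G_{I\cup J}$. Hence $m(I)m(J)\le m(I\cap J)m(I\cup J)$, which is the hypothesis of \cite{LY}. The blocks allow the opposite inequality, seen in Section \ref{sec:example}.
\end{remark}

\section{\textsf{Approximating the number of lattice points}}\label{sec:points}

\subsection{\textsf{From graphs to zonotopes}}

Let $G=(V,F)$ be a graph with $n$ vertices and maximum degree at most $3$. Orient its edges arbitrarily. Fix a positive integer $k$ and a prime $p\ge3$. We define a code with one word for each pair $(\sigma,\tau)\in\FF_p^V\times\FF_p^F$:

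\noindent $\bullet$ For each vertex $v$, the set $E_0$ has $k$ coordinates equal to $\sigma_v$.

\noindent $\bullet$ For each edge $f=uv$, there is a block of $4k$ coordinates. They are
\[
0,\qquad \sigma_u,\qquad \tau_f,\qquad \tau_f+\sigma_v,
\]
each repeated $k$ times. We mark one coordinate of the first kind.

Distinct pairs give distinct words. Let $A(G)$ be the list that Definition \ref{def:code} assigns to this code. It has $kn+4k|F|\le7kn$ vectors.

\begin{lemma}\label{lem:entries}
In a suitable explicit lattice basis, the entries of $A(G)$ have absolute value at most $p$.
\end{lemma}

\begin{proof}
For each variable $\sigma_v$ or $\tau_f$, choose one coordinate equal to it, and call that coordinate a pivot. Every other unmarked coordinate $i$ of a codeword is the sum of a set $P_i$ of at most two pivot coordinates. So $\xi\in\RR^{E'}$ lies in $\Lambda_C$ if and only if the numbers
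\[
p\xi_i\quad(i\text{ a pivot}),\qquad \xi_i-\sum_{l\in P_i}\xi_l\quad(i\text{ not a pivot})
\]
are integers. These are therefore lattice coordinates. On a vector with all $\xi_i\in\{0,\pm1\}$, they have absolute value at most $p$.
\end{proof}

\begin{proposition}\label{prop:estimate}
Let $x,y$ be real with $|x|>1$. Put $X=x^k$ and $\beta=[k]_x$. Suppose that
\[
X\ge4,\qquad |y-1|\le|\beta|,\qquad X^2+1\le p\le3X^2.
\]
Then, with $\kappa=(p\beta)^{|F|}X^{n+|F|}$,
\[
X^{\alpha(G)}\le\frac{M_{A(G)}(x,y)}{\kappa}\le60^nX^{\alpha(G)}.
\]
\end{proposition}

A prime $p$ in this range exists by Bertrand's postulate.

\begin{proof}
Apply Proposition \ref{prop:formula}, and note that $[hk]_x=\beta\,[h]_X$. Put $\eta=(y-1)/\beta$. The factor of an edge $f=uv$ is
\[
\beta\Big(\eta+\sum_{\lambda\in\FF_p}[h_\lambda]_X\Big),
\]
where $h_\lambda$ is the number of times that $\lambda$ occurs among $0,\sigma_u,\tau_f,\tau_f+\sigma_v$. The variable $\tau_f$ occurs in no other factor. We claim that summing over it gives $p\beta\psi_l$, where $\psi_l$ depends only on the number $l$ of nonzero elements among $\sigma_u,\sigma_v$.

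\medskip
\noindent\textbf{\textsf{Both zero}}: The sum $\sum_\lambda[h_\lambda]_X$ is $2(1+X)$, except at $\tau_f=0$, where it is $(1+X)(1+X^2)$. Thus
\[
\psi_0=\eta+2X+2+\frac{(X+1)(X^2-1)}p.
\]

\noindent\textbf{\textsf{One nonzero}}: One of the pairs $(0,\sigma_u)$ and $(\tau_f,\tau_f+\sigma_v)$ repeats a value, and the other does not. The sum is $X+3$, except at the two values of $\tau_f$ where the pairs meet. There it is $X^2+X+2$. Thus
\[
\psi_1=\eta+X+3+\frac{2(X^2-1)}p.
\]

\noindent\textbf{\textsf{Both nonzero}}: The sum is $4$, plus $X-1$ for each value common to the two pairs. As $\tau_f$ ranges over $\FF_p$, there are four such coincidences in total. Thus
\[
\psi_2=\eta+4+\frac{4(X-1)}p.
\]

This proves the claim. Our hypotheses give
\[
X\le\psi_0,\psi_1\le6X,\qquad 1\le\psi_2\le6,\qquad X\le\frac{p-1}X\le3X.
\]
A vertex $v$ contributes $X$ if $\sigma_v=0$, and $1$ otherwise. Grouping the vectors $\sigma$ by their support $U$, we find
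\begin{equation}\label{eq:support}
\frac{M_{A(G)}(x,y)}\kappa=\sum_{U\subseteq V}\Big(\frac{p-1}X\Big)^{|U|}\prod_{f\in F}\frac{\psi_{|f\cap U|}}X.
\end{equation}

Let $b(U)$ be $|U|$ minus the number of edges inside $U$. The term of $U$ in (\ref{eq:support}) lies between $X^{b(U)}$ and $3^{|U|}6^{|F|}X^{b(U)}$. Deleting one endpoint of each edge inside $U$ shows that $b(U)\le\alpha(G)$, and equality holds for a largest set of nonadjacent vertices. Finally,
\[
\sum_{U\subseteq V}3^{|U|}6^{|F|}\le4^n6^{3n/2}\le60^n.\qedhere
\]
\end{proof}

Suppose in addition that $X^\delta\ge480$. The two cases of Theorem \ref{thm:IS} then give, respectively,
\begin{equation}\label{eq:gap}
|M_{A(G)}(x,y)|\ge|\kappa|X^a\qquad\text{and}\qquad |M_{A(G)}(x,y)|\le8^{-n}|\kappa|X^a.
\end{equation}
An approximation within a factor $2^n$ tells them apart. Weighting a count so that the optimal solutions dominate it is a standard device, going back to \cite{JVV}.

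\subsection{\textsf{The lower bound}}

\begin{again}{thm:main}
For an absolute constant $c>0$ and any polynomial time computable $t=t(d)\le d^{1-\epsilon}$, it is NP-hard to approximate $L_A(t)$ within a factor $2^{cd/t}$, even for lists with bounded entries.
\end{again}

\begin{proof}
Fix an integer $k_0$ with $2^{k_0\delta}\ge480$, and let $c=1/(14k_0)$. Consider an instance $(G_0,a_0)$ of Theorem \ref{thm:IS} with $n_0$ vertices. We may assume that $n_0$ is large. Set $d=(14k_0n_0)^{\lceil1/\epsilon\rceil}$ and $t=t(d)$, so that $d/t\ge14k_0n_0$. Let $G$ consist of
\[
j=\Big\lfloor\frac d{7k_0tn_0}\Big\rfloor
\]
disjoint copies of $G_0$, and let $a=ja_0$. Then $(G,a)$ is an equivalent instance. Its number of vertices $n$ satisfies $7k_0tn\le d$ and $n\ge cd/t$.

Apply Proposition \ref{prop:estimate} with $x=1+1/t$, $y=1$, and $k=k_0t$. Here $2^{k_0}\le X\le3^{k_0}$. So (\ref{eq:gap}) holds, and $p\le3\cdot9^{k_0}$. By Lemma \ref{lem:entries}, the entries of $A(G)$ are bounded by an absolute constant.

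The list $A(G)$ has rank $d'\le7kn\le d$. Obtain $A$ by appending $d-d'$ unit vectors in new coordinates. By Theorem \ref{thm:Stanley},
\[
L_A(t)=(t+1)^{d-d'}\,t^{d'}M_{A(G)}(1+1/t,\,1).
\]
An approximation of $L_A(t)$ within a factor $2^{cd/t}\le2^n$ therefore decides the instance. The construction takes time polynomial in $n_0$.
\end{proof}

\begin{remark}
For $t=1$, these zonotopes are linearly isomorphic to products of segments and copies of one fixed polytope, the graphical zonotope of a cycle of length $4k_0$. In particular they have $O(d)$ facets. The adjacencies of $G$ are recorded only in the lattice.
\end{remark}

\begin{corollary}\label{cor:sample}
Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial time algorithm samples the lattice points of a lattice zonotope within total variation distance $1/2$ of the uniform distribution.
\end{corollary}

\begin{proof}
Take $A(G)$ with $(x,y)=(2,1)$ and $k=k_0$. A lattice point determines a codeword, and hence the support $U$ of $\sigma$. By Proposition \ref{prop:formula}, a uniform point gives $U$ with probability proportional to its term in (\ref{eq:support}). So it gives $b(U)\le\alpha(G)-\delta n$ with probability at most $60^nX^{-\delta n}\le8^{-n}$.

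Run the sampler, and accept if $b(U)>a-\delta n$. If $\alpha(G)\le a-\delta n$, we never accept. If $\alpha(G)\ge a$, we accept with probability at least $1/2-8^{-n}$.
\end{proof}

\subsection{\textsf{The upper bound}}

\begin{again}{thm:alg}
One can approximate $L_A(t)$ within a factor $2(1+1/t)^d$ in randomized polynomial time, and within a factor $1+\epsilon$ in randomized time polynomial in $(1+1/t)^d$, $1/\epsilon$, and the input size.
\end{again}

\begin{proof}
Write $Z=Z(A)$. Choose $d$ independent vectors of $A$, and use them as the unit vectors of a new coordinate system. In these coordinates $Z\supseteq[0,1]^d$, and the lattice becomes a rational lattice $\Lambda\supseteq\ZZ^d$. Compute a triangular basis of $\Lambda$, with positive diagonal entries $h_1,\dots,h_d$. Since $e_i\in\Lambda$, we have $1\in h_i\ZZ$, so $h_i\le1$.

The box $Q=\prod_i[0,h_i)$ is a fundamental domain for $\Lambda$, and it lies in $Z$. Normalize volume so that $\vol Q=1$. Then the set
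\[
W=(tZ\cap\Lambda)+Q\subseteq(t+1)Z
\]
has volume $L_A(t)$. Together with Theorem \ref{thm:Stanley}, this gives
\[
t^d\vol Z\le L_A(t)\le(t+1)^d\vol Z.
\]
Membership in $Z$ is a linear program, so Theorem \ref{thm:DFK} estimates $\vol Z$. This proves the first statement.

Membership in $W$ is also decidable in polynomial time. Indeed, back substitution finds the translate of $Q$ containing a given point, and we test whether its corner lies in $tZ$. Since $W$ fills at least a fraction $(1+1/t)^{-d}$ of $(t+1)Z$, we can estimate that fraction to relative error $\epsilon/3$ from $O(\epsilon^{-2}(1+1/t)^d)$ samples, each within total variation distance $\epsilon(1+1/t)^{-d}/10$ of uniform. Multiplying by an estimate of $\vol((t+1)Z)$ proves the second statement.
\end{proof}

\section{\textsf{Approximating the arithmetic Tutte polynomial}}\label{sec:plane}

\begin{again}{thm:plane}
At each rational $(x,y)\ne(1,1)$, it is NP-hard to approximate $M_A(x,y)$ within a factor $2^{cN}$ for lists in abelian groups. If $x\ne1$ or $|y|>1$, it is NP-hard to approximate it within a factor $2^{cd}$ for lists of rank $d$ in $\ZZ^d$. At $(1,1)$ there is an FPRAS.
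\end{again}

\begin{proof}
For $x\ne1$ we will construct lists of full rank in lattices and obtain the factor $2^{cN}$. Since $d\le N$, this proves both (a) and (b) at those points.

\medskip
\noindent\textbf{\textsf{Case $|x|>1$}}: Fix an even $k$ so large that $X^\delta\ge480$ and $|\beta|\ge|y-1|$, and choose $p$ as in Proposition \ref{prop:estimate}. Since $N\le7kn$, the result follows from (\ref{eq:gap}), with $c=1/(7k)$.

\medskip
\noindent\textbf{\textsf{Case $-1\le x<1$}}: For an oriented graph $H$ with $\gamma$ components, let $C$ be the code over $\FF_5$ with words $(\sigma_u-\sigma_v)_{uv\in E(H)}$. Use no blocks. Proposition \ref{prop:formula} gives
\[
M_{A_C}(x,y)=5^{-\gamma}\sum_{\sigma\in\FF_5^{V(H)}}x^{\mathrm{mono}_H(\sigma)},
\]
where $\mathrm{mono}_H(\sigma)$ is the number of monochromatic edges.

Let $G=(V,F)$ be an instance of Theorem \ref{thm:col} without isolated vertices, and let $k$ be even. If $|x|<1$, form $H$ by replacing each edge with $k$ parallel edges, and put $\theta=|x|$. If $x=-1$, replace each edge with $k$ parallel paths of length $3$, and put $\theta=1/7$. In the latter case an edge of $H$ has transfer matrix $\mathbf J-2\mathbf I$, where $\mathbf J$ is the $5\times5$ matrix of ones. Since $(\mathbf J-2\mathbf I)^3=7\mathbf J-8\mathbf I$, a path contributes $-1$ if its ends have the same color, and $7$ otherwise.

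In both cases, $M_{A_C}(x,y)$ is a known positive multiple of
\[
\sum_{\sigma\in\FF_5^V}\theta^{\,k\,\mathrm{mono}_G(\sigma)},
\]
where $0^0=1$. This sum is at least $1$ if $G$ is $5$-colorable. In the other case of Theorem \ref{thm:col} it is at most $(25\,\theta^{k\delta})^{|F|}$, because $|V|\le2|F|$. Fix $k$ with $25\,\theta^{k\delta}\le1/8$. Since $N\le3k|F|$, we may take $c=1/(3k)$.

\medskip
\noindent\textbf{\textsf{Case $x=1$, $y\ne1$, in groups}}: We use the duality of D'Adderio and Moci \cite{DMmatroids}. Regard a list $A$ of rank $d$ in $\ZZ^d$ as a $d\times N$ matrix. Let $\Gamma$ be the quotient of $\ZZ^N$ by its rows, and let $A^*$ be the list of the images of the unit vectors in $\Gamma$.

Let $S$ be a sublist of $A^*$, and let $B$ be the sublist of $A$ with the complementary indices. Then $\Gamma/\ZZ S$ is the cokernel of the transpose of $B$. Smith normal form shows that $m(S)=m(B)$ and $r(S)=|S|-d+r(B)$. It follows that
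\[
M_{A^*}(1,y)=M_A(y,1).
\]
The previous cases, applied at the point $(y,1)$, complete the proof of (a).

\medskip
\noindent\textbf{\textsf{Case $x=1$, $|y|>1$, in lattices}}: Let $A=A(G)$ be the $d\times N$ matrix constructed in the first case for the point $(y,1)$. Let $A'$ be the list in $\ZZ^N$ consisting of the unit vectors and $K$ copies of each row of $A$. Group its sublists by the set $S$ of unit vectors and the set $R$ of rows that occur. This gives
\[
M_{A'}(1,y)=\sum_{S,R\,:\,r(S\cup R)=N}m(S\cup R)\,(y-1)^{|S|-N}(y^K-1)^{|R|}.
\]
This is a polynomial in $y^K-1$ whose coefficients do not depend on $K$. They are rational numbers of bit length polynomial in $n$, by Hadamard's inequality. The leading coefficient comes from the terms in which $R$ contains all $d$ rows. It equals
\[
(y-1)^{-d}M_{A^*}(1,y)=(y-1)^{-d}M_A(y,1),
\]
which is nonzero by Proposition \ref{prop:estimate}.

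Since $|y|>1$, a value of $K$ polynomial in $n$ puts $M_{A'}(1,y)$ within a factor $2$ of this leading term. By (\ref{eq:gap}), an approximation of $M_{A'}(1,y)$ within a factor $2^n$ then decides the instance, once $n\ge3$. As $A'$ has rank $N\le7kn$, this completes the proof of (b).

\medskip
\noindent\textbf{\textsf{Case $(x,y)=(1,1)$}}: Only the maximal independent sublists contribute. Passing from $\Gamma$ to its torsion-free quotient divides each of their multiplicities by the order of the torsion subgroup. So $M_A(1,1)$ is that order times the relative volume of a zonotope, and Theorem \ref{thm:DFK} applies.
\end{proof}

\section{\textsf{Root systems and hypergraphs}}\label{sec:sparse}

\subsection{\textsf{Roots of classical type}}

Let $\mathcal R_d\subseteq\ZZ^d$ be the set of all integer multiples of the vectors $e_i$ and $e_i\pm e_j$.

\begin{proposition}\label{prop:Lorentzian}
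If $A$ is a list in $\mathcal R_d$ and $2\le k\le r(A)$, then the polynomial
\[
g_k=\sum_{\substack{I\text{ independent}\\ |I|=k}}m(I)\prod_{a\in I}z_a
\]
is Lorentzian.
\end{proposition}

\begin{proof}
The support of $g_k$ is the set of bases of a truncation of the matroid of $A$. The nonzero derivatives of order $k-2$ are the $\partial_Jg_k$, where $J$ is independent of size $k-2$. Fix such a $J$.

The quotient of $\ZZ^d$ by $\ZZ e_i$ is obtained by deleting a coordinate. The quotient by $\ZZ(e_i\mp e_j)$ is obtained by substituting $\pm e_j$ for $e_i$. Both maps send $\mathcal R_d$ into $\mathcal R_{d-1}$. By induction on $|J|$, we can identify $\ZZ^d/(\ZZ^d\cap\spn J)$ with $\ZZ^{d-|J|}$ so that the image of $A$ lies in $\mathcal R_{d-|J|}$.

Vectors with zero image give zero rows of the Hessian, so we ignore them. Write the image of each remaining $a$ as $\pm c_au_a$, where $c_a$ is a positive integer and $u_a$ is of the form $e_i$ or $e_i\pm e_j$ with $i<j$. By (\ref{eq:quotient}), the Hessian of $\partial_Jg_k$ has entries
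\[
H_{ab}=m(J)\,c_ac_b\,\Delta(u_a,u_b),
\]
where $\Delta(u,u')$ is the greatest common divisor of the $2\times2$ minors of $(u,u')$. We have $\Delta(u,u)=0$ and $\Delta(e_i+e_j,e_i-e_j)=2$. In every other case the supports differ, so there is a triangular minor equal to $\pm1$, and $\Delta=1$.

Take orthonormal vectors $f_i$ and $f_{ij}$, and set
\[
\phi(e_i)=f_i,\qquad \phi(e_i+e_j)=f_{ij},\qquad \phi(e_i-e_j)=-f_{ij}.
\]
Then $\Delta(u,u')=1-\langle\phi(u),\phi(u')\rangle$ in all cases. Hence $H/m(J)$ is the rank one matrix $(c_ac_b)$ minus the Gram matrix of the vectors $c_a\phi(u_a)$. It has at most one positive eigenvalue.
\end{proof}

\begin{again}{thm:roots}
For lists $A$ in $\mathcal R_d$, there is an FPRAS for each coefficient of $L_A$, and hence for $L_A(t)$.
\end{again}

\begin{proof}
The coefficients of degrees $0$ and $1$ can be computed exactly. For $2\le k\le r(A)$ we use the reduction of counting to sampling \cite{JVV}. For independent $J$ with $|J|\le k$, let $T(J)$ be the sum of $m(I)$ over the independent $I\supseteq J$ of size $k$. We want $T(\emptyset)$.

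The polynomial $\partial_Jg_k$ is Lorentzian. Its coefficients are computable in polynomial time, and their sum has polynomial bit length. So Theorem \ref{thm:ALOV} samples $I\supseteq J$ in polynomial time, with law exponentially close to $m(I)/T(J)$. An element $a\notin J$ occurs under this law with probability $T(J\cup a)/T(J)$, and if $|J|<k$, one of these probabilities is at least $1/N$. With polynomially many samples we can, with high probability, find an element for which it is at least $1/(2N)$, and estimate it to relative error $\epsilon/(4k)$.

Start from $J=\emptyset$ and do this $k$ times, ending at a set with $T(J)=m(J)$. The estimated ratios then give $T(\emptyset)$ within a factor $1+\epsilon$. The statement about $L_A(t)$ follows because all coefficients are nonnegative.
\end{proof}

\subsection{\textsf{Three-uniform hypergraphs}}

Write $L(A)=L_A(1)$. We will obtain an arbitrary list as a contraction of a list of triples. To simulate the contraction we repeat vectors, as in the thickenings of \cite{JVW}.

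\begin{lemma}\label{lem:contract}
Let $D$ consist of $s\ge1$ vectors from a basis of a lattice $\Lambda$. Let $A$ be a list of $N$ vectors whose coordinates in that basis have absolute value at most $b$. Let $\overline A$ be its image in $\Lambda/\ZZ D$, and let $A_K$ be $A$ together with $K$ copies of each vector of $D$. If $K\ge2s(1+bN^2)$, then
\[
L(\overline A)\le K^{-s}L(A_K)\le2L(\overline A).
\]
\end{lemma}

\begin{proof}
Give each independent $I\subseteq A\sqcup D$ the weight $\omega(I)=m(I)K^{|I\cap D|}$. By Theorem \ref{thm:Stanley}, the total weight is $L(A_K)$. By (\ref{eq:quotient}), the sets containing $D$ have total weight $K^sL(\overline A)$.

Fix $v\in D$, and let $I$ be independent with $v\notin I$. If $I'=I\cup v$ is independent, then $\omega(I')\ge K\omega(I)$ by (\ref{eq:quotient}). Otherwise, write $v=\sum_{a\in I}\lambda_aa$. Comparing $v$-coordinates shows that $|\lambda_a|\ge1/(bN)$ for some $a\in I\cap A$. The set $I'=(I\setminus a)\cup v$ is independent and has the same span as $I$, and $m(I')=|\lambda_a|\,m(I)$. So $\omega(I')\ge K\omega(I)/(bN)$.

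A given $I'$ arises at most once in the first way and at most $N$ times in the second. Hence the sets missing $v$ carry at most a fraction $(1+bN^2)/K$ of the total weight. Summing over $v$, the sets containing $D$ carry at least half of it.
\end{proof}

\begin{again}{thm:hyper}
For simple $3$-partite $3$-uniform hypergraphs on $\nu$ vertices, it is NP-hard to approximate the number of lattice points of the zonotope within a factor $2^{\nu^{1-\epsilon}}$.
\end{again}

\begin{proof}
Let $A_0$ be a list in $\ZZ^d$ with bounded entries. By Theorem \ref{thm:main}, it is NP-hard to approximate $L(A_0)$ within a factor $4$. We identify a triple of vertices with its incidence vector.

\medskip
\noindent\textbf{\textsf{Step 1: From vectors to triples.}} Let $u_1,u_2$ be a basis of $\ZZ^2$, and let $u_3=-u_1-u_2$. We build a set $V$ of vertices, each with a \emph{color} $i\in\{1,2,3\}$ and a \emph{value} $z\in\ZZ^d$. Sending this vertex to $(z,u_i)$ defines a homomorphism $\pi:\ZZ^V\to\ZZ^d\oplus\ZZ^2$.

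Begin with vertices of colors $1$ and $2$ and value $0$, and with $d$ vertices of color $1$ and values $e_1,\dots,e_d$. Their images form a basis of $\ZZ^d\oplus\ZZ^2$. A \emph{move} takes two vertices of different colors, with values $z$ and $z'$. It creates a new vertex of the third color with value $-z-z'$, and adds the triple of these three vertices to a set $D$. After any sequence of moves, $D$ and the initial vertices form a basis of $\ZZ^V$, by triangularity. Since $\pi(D)=0$, the map $\pi$ identifies $\ZZ^V/\ZZ D$ with $\ZZ^d\oplus\ZZ^2$.

One move creates a vertex of color $3$ and value $0$. A move using a vertex of value $0$ negates a value, and changes its color to either of the other two. So at most three more moves for each give vertices with values $\pm e_j$ in every color. Call the vertices made so far \emph{constants}. They have bounded $\ell_1$-norm in the basis above.

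From a vertex of color $1$ and value $z$, two moves produce a vertex of color $1$ and value $z\pm e_j$: first use a constant of value $\pm e_j$, and then one of value $0$. Each of these moves increases the $\ell_1$-norm by a bounded amount. Thus for each $a\in A_0$, we obtain in $O(d)$ moves a vertex of color $1$, value $a$, and norm $O(d)$. Form a triple from it and the constants of value $0$ and colors $2$ and $3$. This triple maps to $(a,0)$.

Let $A$ be the list of these triples, so that $L(\overline A)=L(A_0)$. Lemma \ref{lem:contract} applies with $b=O(d)$. It gives a list $A_K$ of polynomially many triples, each with one vertex of each color, such that $L(A_K)$ determines $L(A_0)$ within a factor $2$.

\medskip
\noindent\textbf{\textsf{Step 2: Removing repetitions.}} Replace each entry $T=\{u,v,w\}$ of $A_K$ with seven \emph{gadgets}. Each gadget has its own two new vertices $v'$ and $w'$, colored like $v$ and $w$, and the three triples
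\[
T_1=\{u,v,w'\},\qquad T_2=\{u,v',w\},\qquad T_3=\{u,v',w'\}.
\]
The resulting hypergraph $H$ is simple and $3$-partite. As vectors, $T_1+T_2-T_3=T$, and any two of $T_1,T_2,T_3$ project to a basis of $\ZZ^{\{v',w'\}}$.

Given a set $S$ of edges of $H$, let $\widehat S$ contain one copy of $T$ for each gadget of $T$ that lies entirely in $S$. Replacing $T_3$ by $T$ in those gadgets does not change $\ZZ S$. The remaining gadget triples, together with the old vertices, are then part of a lattice basis. So $S$ is independent if and only if $\widehat S$ is, and in that case $m(S)=m(\widehat S)$.

In particular, an independent $S$ contains at most one entire gadget of each entry. A gadget has seven proper subsets. For each entry there are therefore $7^7$ choices with no entire gadget, and $7\cdot7^6=7^7$ choices with exactly one. Hence
\[
L(H)=7^{7|A_K|}L(A_K).
\]

\noindent\textbf{\textsf{Step 3: Amplifying.}} Let $H$ have $\nu_0$ vertices, and take $j=\nu_0^{\lceil1/\epsilon\rceil}$ disjoint copies of it. The resulting zonotope has $L(H)^j$ lattice points. Since $(j\nu_0)^{1-\epsilon}\le j$, an approximation within the stated factor gives $L(H)$ within a factor $2$. This gives $L(A_0)$ within a factor $4$.
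\end{proof}

\end{document}
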